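\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{microtype}
\usepackage{tikz-cd}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}
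\newcommand{\id}{\operatorname{id}}
\newcommand{\bir}{\sim_{\mathrm{bir}}}

\title{\fontsize{18}{22}\selectfont\bfseries
Root sequences realize every polynomial map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\normalsize
We prove that root-subgroup multiplication maps are universal. Every
polynomial map with integer coefficients is, up to identity factors and
away from some coordinate hyperplanes, isomorphic to the multiplication
map of a sequence of positive roots in type $A$ in which no root occurs
more than twice. Hence dominant root sequences realize, up to stable
birational equivalence, exactly the dominant rational self-maps of affine
spaces defined over $\Q$. The main step is a way to add and multiply path
polynomials of acyclic quivers without using any variable on two arrows.
We deduce that the birational sequences of Fang, Fourier and Littelmann
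are not connected by any finite set of local moves, and that recognizing
them is at least as hard as symbolic determinant identity testing.
Finally, we show that dominance implies birationality precisely for the
groups whose simple factors are of type $A_1$, $A_2$ or $A_3$.
\end{abstract}

\section{Introduction}

A toric degeneration of a flag variety replaces questions about
representations by questions about lattice points of a polytope. Many
such degenerations start from a system of rational coordinates. The
degenerations attached to string polytopes
\cite{Caldero2002,AlexeevBrion2004} come from a product of simple root
subgroups along a reduced word \cite{Kaveh2015}. Those attached to the PBW
filtration come from a product in which each root subgroup occurs once
\cite{FeFL2017}.

Fang, Fourier and Littelmann \cite{FFL2017} allowed any sequence of
positive roots whose root subgroups multiply birationally onto the open
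cell, and called such a sequence birational. The scope of their theory
depends on which sequences have this property; see also the open questions
in \cite[Section~10]{FFLsurvey}. They built examples from the two
classical families by Levi subgroups and elementary moves, and Bossinger
\cite{Bossinger2021} found more for Grassmannians. In
\cite[Remark~1]{FFL2017} it was asked whether a dominant multiplication
map is automatically birational.

Chen, Li and Wei \cite{CLW2026} recently showed that it is not. They
realized the multiplicative partial Grothendieck--Springer maps of general
linear groups as multiplication maps, up to birational equivalence and
identity factors. This gives every generic degree, and the symmetric
groups as Galois groups; their smallest example is of type $A_5$. Two
basic problems remain. Which maps arise from root sequences? And can
birational sequences be recognized in some other simple way?

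In this paper, we solve the first problem up to stable birational
equivalence. A multiplication map is a map between affine spaces and is
defined over $\Q$, and we prove that there is no further restriction. We
then use this to rule out a description of birational sequences by
finitely many local moves, and to prove hardness results for the second
problem. We also determine all groups for which the question of
\cite{FFL2017} has a positive answer.

We fix the following notation. Let $G$ be a connected complex semisimple
group with positive roots $\Phi^+$, let $N=|\Phi^+|$, and let $U^-$ be the
subgroup generated by the root subgroups
$U_{-\beta}=\{x_{-\beta}(t):t\in\C\}$, $\beta\in\Phi^+$. A sequence
$S=(\beta_1,\dots,\beta_L)$ in $\Phi^+$ has the \emph{multiplication map}
\[
\pi_S:\A^L\longrightarrow U^-,\qquad
(t_1,\dots,t_L)\longmapsto x_{-\beta_1}(t_1)\cdots x_{-\beta_L}(t_L).
\]
We call $S$ \emph{dominant}, respectively \emph{birational}, if $L=N$ and
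$\pi_S$ has this property. In type $A_\ell$ we take for $U^-$ the lower
unitriangular matrices in $\SL_{\ell+1}$, with root subgroups
$x_{ij}(t)=I+tE_{ij}$ for $i>j$. Then $\pi_S$ is a morphism of schemes
over $\Z$.

We write $f\cong f'$ if two morphisms differ by isomorphisms of their
sources and targets, and $f\bir f'$ if two dominant rational maps differ
by birational maps of their sources and targets. We call $f$ and $f'$
\emph{stably birationally equivalent} if
$f\times\id_{\A^a}\bir f'\times\id_{\A^b}$ for some $a,b\ge0$. For a
polynomial map $F$ with integer coefficients, $\|F\|$ denotes the sum of
the absolute values of all its coefficients. Our main result is the
following.

\begin{theorem}\label{thm:main}
Let $F:\A^n\to\A^m$ be a polynomial map with integer coefficients, where
$n,m\ge1$. Then, for some $\ell$, there are a sequence $S$ of $N+n-m$
positive roots of type $A_\ell$, containing no root more than twice, and
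an open subscheme $\Omega\subset U^-$, defined by the invertibility of
$\ell$ matrix entries, such that
\begin{equation}\label{eq:main}
\bigl(\pi_S:\pi_S^{-1}(\Omega)\to\Omega\bigr)
\;\cong\;F\times\id_{\A^a\times\Gm^\ell}
\end{equation}
over $\Z$, for some $a\ge0$. If $F$ has degree at most a fixed number $d$,
then one can take $\ell\le C_d\,(n+m+\|F\|)$ with $C_d$ depending only on
$d$, and $S$ can be computed in time polynomial in $n+m+\|F\|$.
\end{theorem}

The bound of two occurrences is optimal, since $N$ distinct roots always
give an isomorphism $\A^N\to U^-$. For dominant sequences,
Theorem~\ref{thm:main} yields a classification.

\begin{theorem}\label{thm:classification}
Let $f:X\dashrightarrow Y$ be a dominant rational map of irreducible
complex varieties of the same dimension. The following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] The map $f$ is stably birationally equivalent to
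$\pi_S$ for a dominant sequence $S$ of some semisimple group.
\item[\textup{(b)}] The map $f$ is stably birationally equivalent to a
dominant rational map $\A^n\dashrightarrow\A^n$ defined over $\Q$.
\item[\textup{(c)}] In each of the types $A$, $B$, $C$, $D$ and in every
sufficiently large rank, there is a dominant sequence $S$ with
$\pi_S\bir f\times\id_{\A^{N-\dim X}}$.
\end{enumerate}
\end{theorem}

The Grothendieck--Springer maps satisfy (b), so this contains the
existence statement of \cite[Theorem~1.1]{CLW2026}, though not its
explicit rank. It also follows that every finite group is the deck group
of a dominant sequence, and that the closure of a product of root
subgroups need not be stably rational (Corollary~\ref{cor:groups}).

We turn to recognition. A \emph{local move} is a pair $(R,R')$ of
sequences of positive roots of some $\SL_k$, of the same length, such that
$\pi_R=\pi_{R'}\circ\varphi$ for a birational map $\varphi$. To apply it
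in type $A_\ell$, one relabels the matrix indices by an increasing
injection $\{1,\dots,k\}\to\{1,\dots,\ell+1\}$ and replaces a consecutive
occurrence of $R$ by $R'$, or conversely. Local moves preserve
birationality. The type $A$ elementary moves of
\cite[Example~5]{FFL2017}, including the braid moves, are of this form.

\begin{theorem}\label{thm:recognition}
The following hold in type $A$.
\begin{enumerate}
\item[\textup{(a)}] For any finite set of local moves, the number of
equivalence classes of birational sequences of type $A_\ell$ under these
moves tends to infinity with $\ell$.
\item[\textup{(b)}] Given a square matrix $M$ whose entries are variables
or integers, one can compute in polynomial time a dominant sequence which
is birational if and only if $\det M$ is the zero polynomial.
\item[\textup{(c)}] Computing the generic degree of a dominant sequence is
$\#\mathrm P$-hard.
\end{enumerate}
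\end{theorem}

These results concern large rank. At the other end, we answer the question
of \cite{FFL2017} for each individual group.

\begin{theorem}\label{thm:types}
All dominant sequences of $G$ are birational if and only if every simple
factor of $G$ is of type $A_1$, $A_2$ or $A_3$.
\end{theorem}

For instance, if $\alpha$ and $\beta$ are the short and the long simple
root of $B_2$, then $(\alpha+\beta,\alpha,\beta,\alpha)$ is already
dominant of generic degree $2$.

Let us indicate the origin of the methods. Entries of a product of
elementary matrices are sums over paths in a quiver. If arrows may carry
constants and repeated variables, every polynomial is such a sum
\cite{Valiant1979}. In a root sequence, however, each factor has its own
free parameter. Nor can we impose equations on the parameters, as in the
universality theorems of Mn\"ev \cite{Mnev1988} and Reineke
\cite{Reineke2013}, because we must control the general fiber. We can only
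copy a quantity up to an error which is itself a coordinate of the target.
Auxiliary variables of this kind appear in the degree reduction of Bass,
Connell and Wright \cite{BCW1982}, and as random masks in cryptography
\cite{Beaver1991,IK2000}. Maps given by selected path sums are studied in
network identification \cite{LH2020}. Our main observation is that all
errors can be removed exactly, using constant weights only on a spanning
tree, where they can be produced by rescaling. From \cite{CLW2026} we take
the ideas of normalizing along a spanning tree and of splitting off
identity factors by block matrices, as well as a lemma on Levi subgroups.

The paper has four further sections. In Section~\ref{sec:paths}, we
express an arbitrary polynomial map by path polynomials. In
Section~\ref{sec:roots}, we pass to root subgroups and prove
Theorems~\ref{thm:main} and~\ref{thm:classification}.
Section~\ref{sec:recognition} contains the proof of
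Theorem~\ref{thm:recognition}, and Section~\ref{sec:small} that of
Theorem~\ref{thm:types}.

\section{Path polynomials and marked networks}\label{sec:paths}

In this section, we first introduce marked networks and their extensions.
We then show how to transport, add and multiply path polynomials.

Let $Q=(Q_0,Q_1)$ be a finite acyclic quiver without multiple arrows, and
let $\cT\subset Q_1$ be a spanning tree of its underlying graph. We call
$(Q,\cT)$ a \emph{network} if
\begin{equation}\label{eq:clean}
\text{each arrow $a\to b$ of $\cT$ is the only directed path from $a$ to
$b$ in $Q$.}
\end{equation}
Give the arrows of $\cT$ weight $1$, and give each other arrow its own
variable as weight. The weight of a directed path is the product of the
weights of its arrows. Let $P(a,b)$ be the sum of the weights of all
directed paths from $a$ to $b$; thus $P(a,a)=1$. We call $P(a,b)$ a
\emph{path polynomial} if $a\ne b$ and there is a directed path from $a$
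to $b$. In that case there is none from $b$ to $a$. The \emph{tree path}
between two vertices is the undirected path joining them in $\cT$.

A \emph{marked network} $\cN$ is a network whose variables are divided
into \emph{inputs} $x_1,\dots,x_n$ and \emph{auxiliary variables}, with a
\emph{marked pair} of vertices assigned to each auxiliary variable. We
require that, for some ordering $z_1,\dots,z_r$ of the auxiliary
variables, the path polynomials $c_1,\dots,c_r$ of their marked pairs
satisfy
\begin{equation}\label{eq:triangular}
c_j-z_j\in\Z[x_1,\dots,x_n,z_1,\dots,z_{j-1}]\qquad(1\le j\le r).
\end{equation}
The $c_j$ are the \emph{marks}. By \eqref{eq:triangular}, the map
$(x,z)\mapsto(x,c)$ is an automorphism of $\A^{n+r}$ over $\Z$. Set
\[
A(\cN)=\Z[x,z]=\Z[x,c],\qquad K(\cN)=\Z[c].
\]
We write $f\equiv f'$ if $f-f'\in K(\cN)$. Note that $K(\cN)$ is a subring
and not an ideal, so congruences can be added but not multiplied.

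An \emph{extension} of $\cN$ is a marked network $\cN'$ with the same
inputs, obtained by adding vertices, tree arrows, and auxiliary variables
with their marked pairs, in such a way that every directed path of $\cN'$
with both ends in $\cN$ lies in $\cN$. The polynomials $P(a,b)$ of $\cN$
are then unchanged, and $K(\cN)\subset K(\cN')$. An extension of an
extension is an extension. Congruences will always refer to the largest
network constructed so far.

\begin{lemma}\label{lem:amalgam}
Let $\cN_1$ and $\cN_2$ be extensions of $\cN$ whose new vertices and
variables are disjoint. Their union, called their \emph{amalgam}, is an
extension of both.
\end{lemma}

\begin{proof}
The two trees meet in the tree of $\cN$, so their union is a spanning
tree. Consider a directed walk with both ends in $\cN_1$ which does not
lie in $\cN_1$. It contains a walk in $\cN_2$ with both ends in $\cN$
which does not lie in $\cN$, and this is impossible. The same holds with
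$\cN_1$ and $\cN_2$ exchanged. This gives acyclicity, \eqref{eq:clean} and
the condition on paths in an extension. For \eqref{eq:triangular}, list
first the auxiliary variables of $\cN$, then the new ones of $\cN_1$, and
then the new ones of $\cN_2$, each group in its given order.
\end{proof}

The next lemma copies a path polynomial onto a single arrow with a
prescribed head or tail.

\begin{lemma}\label{lem:transport}
Let $P(a,b)$ be a path polynomial of $\cN$, and let $o$ be any vertex.
\begin{enumerate}
\item[\textup{(i)}] There is an extension whose new vertices and tree
arrows form a zigzag
\[
a\leftarrow s_0\to p_0\leftarrow s_1\to p_1\leftarrow\cdots
\leftarrow s_h\to p_h,
\]
and whose other new arrows are $p_j\to v_j$ for $0\le j\le h$, where the
$v_j$ lie on the tree path from $b$ to $o$ and $v_h=o$.
\item[\textup{(ii)}] There is an extension whose new vertices and tree
arrows form a zigzag
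\[
b\to t_0\leftarrow q_0\to t_1\leftarrow q_1\to\cdots\to t_h\leftarrow q_h,
\]
and whose other new arrows are $v_j\to q_j$ for $0\le j\le h$, where the
$v_j$ lie on the tree path from $a$ to $o$ and $v_h=o$.
\end{enumerate}
In both cases one can arrange that the variable $y_h$ of the last arrow
satisfies
\[
y_h\equiv(-1)^{h+1}P(a,b),
\]
that $h$ has prescribed parity, and that $h$ exceeds the length of the
tree path by at most one.
\end{lemma}

\begin{proof}
All our definitions are invariant under reversing the arrows, so it
suffices to treat (i). Let $b=v_0,v_1,\dots,v_h=o$ be the tree path, with
one vertex repeated if this is needed for the parity. Add the zigzag and
the arrows $p_j\to v_j$, with variables $y_j$:
\[
\begin{tikzcd}[column sep=small]
a & s_0\arrow[l]\arrow[r] & p_0\arrow[d,"y_0"] & s_1\arrow[l]\arrow[r]
& p_1\arrow[d,"y_1"] & \cdots\arrow[l]\arrow[r] & p_h\arrow[d,"y_h"]\\
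& & v_0\arrow[rr,dash,dashed] & & v_1\arrow[rr,dash,dashed] & & v_h
\end{tikzcd}
\]
No arrow leads from an old vertex to a new one. Hence the quiver is
acyclic and there are no new paths between old vertices. The arrow
$s_0\to a$ satisfies \eqref{eq:clean} because there is no directed path
from $b$ to $a$. The other new tree arrows satisfy it because all arrows
into $p_j$ start at sources of the quiver.

For $j\ge1$, let $w_j$ be the head of the tree arrow between $v_{j-1}$ and
$v_j$, or their common value if they coincide. By \eqref{eq:clean},
$P(v_{j-1},w_j)=P(v_j,w_j)=1$. Therefore
\[
P(s_0,b)=y_0+P(a,b),\qquad P(s_j,w_j)=y_j+y_{j-1}\quad(1\le j\le h).
\]
Take these as the marks of $y_0,\dots,y_h$. They satisfy
\eqref{eq:triangular}, and they give $y_0\equiv-P(a,b)$ and
$y_j\equiv-y_{j-1}$.
\end{proof}

Path polynomials are usually added by attaching a common source and a
common sink with arrows of weight $1$. We cannot do this directly, since
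those arrows would close cycles in the tree. Instead, we move the two ends
of each summand separately.

\begin{lemma}\label{lem:sum}
Let $P_1,\dots,P_\nu$ be path polynomials of $\cN$, where $\nu\ge1$ and
repetitions are allowed, and let
$\varepsilon_1,\dots,\varepsilon_\nu\in\{\pm1\}$. There is an extension
with a path polynomial
\[
P(\sigma,\tau)\equiv\varepsilon_1P_1+\dots+\varepsilon_\nu P_\nu,
\]
where $\sigma$ and $\tau$ are new vertices and $(\sigma,\tau)$ is neither
a marked pair nor an arrow. If the tree of $\cN$ has diameter $\delta$,
the number of new vertices is $O(\nu\delta)$.
\end{lemma}

\begin{proof}
Fix a vertex $v$ of $\cN$. We extend $\cN$ in four steps.

First, add vertices $\tau,o_1,\dots,o_\nu$ and tree arrows $v\to\tau$ and
$o_e\to\tau$ for $1\le e\le\nu$. This is an extension, as $\tau$ is a
sink and the $o_e$ are sources.

Second, for each $e$ apply Lemma~\ref{lem:transport}(i) to $P_e$ with
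$o=o_e$, and take the amalgam. With a suitable choice of parities, we
obtain vertices $p^e$ whose only outgoing arrow is $p^e\to o_e$, and
\begin{equation}\label{eq:step2}
P(p^e,o_e)\equiv-\varepsilon_eP_e.
\end{equation}
The zigzag containing $p^e$ is attached to a vertex of $\cN$. Hence the
tree path from $p^e$ to $v$ avoids $\tau,o_1,\dots,o_\nu$.

Third, for each $e$ apply Lemma~\ref{lem:transport}(ii) to $P(p^e,o_e)$,
with $o=v$ and with $h=h_e$ odd, and take the amalgam. Writing
$q^e_{-1}=o_e$, we obtain zigzags
\begin{equation}\label{eq:zigzag}
\tau\leftarrow q^e_{-1}\to t^e_0\leftarrow q^e_0\to t^e_1\leftarrow\cdots
\to t^e_{h_e}\leftarrow q^e_{h_e}
\end{equation}
of tree arrows. The only arrow into $q^e_{h_e}$ starts at $v$, so
\begin{equation}\label{eq:step3}
P(v,q^e_{h_e})\equiv P(p^e,o_e).
\end{equation}
By the last sentence of the second step, the vertices in
\eqref{eq:zigzag} have no outgoing arrows except those displayed.

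Fourth, add vertices $s,\sigma$, tree arrows $s\to v$ and $s\to\sigma$,
and arrows $\sigma\to q^e_j$ with variables $u^e_j$, for all $e$ and
$-1\le j\le h_e$. No arrow leads from an older vertex to $s$ or $\sigma$,
and a directed path starting at $\sigma$ stays in the zigzags
\eqref{eq:zigzag} after its first arrow. In particular it cannot reach
$v$, so \eqref{eq:clean} holds. We also get
\[
P(s,q^e_{h_e})=u^e_{h_e}+P(v,q^e_{h_e}),\qquad
P(\sigma,t^e_j)=u^e_{j-1}+u^e_j\quad(0\le j\le h_e).
\]
Take these as the marks of $u^e_{h_e}$ and $u^e_{j-1}$, respectively. They
satisfy \eqref{eq:triangular} for the order
$u^e_{h_e},u^e_{h_e-1},\dots,u^e_{-1}$. Since $h_e$ is odd,
\eqref{eq:step2} and \eqref{eq:step3} give
\[
u^e_{-1}\equiv u^e_{h_e}\equiv-P(v,q^e_{h_e})\equiv\varepsilon_eP_e.
\]
As $P(\sigma,\tau)=\sum_eu^e_{-1}$, the required congruence follows. All
tree paths used above have length $O(\delta)$, which bounds the number of
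new vertices.
\end{proof}

For $n\ge1$, let $\cN_0$ be the marked network with vertices
$a,a',a'',b_1,\dots,b_n$, with tree arrows
\[
a\to a',\qquad a''\to a',\qquad a''\to b_i\quad(1\le i\le n),
\]
and with arrows $a\to b_i$ carrying the inputs $x_i$. It has no auxiliary
variables, and $P(a,b_i)=x_i$. If $\cN$ is an extension of $\cN_0$, we
call $f\in A(\cN)$ \emph{realizable} if some extension of $\cN$ has a path
polynomial congruent to $f$. By Lemma~\ref{lem:amalgam}, this property of
$f$ does not change when $\cN$ is replaced by an extension.

\begin{lemma}\label{lem:product}
Every element of $\Z[x_1,\dots,x_n]$ is realizable.
\end{lemma}

\begin{proof}
Let $\cN$ be any extension of $\cN_0$. By Lemmas~\ref{lem:amalgam}
and~\ref{lem:sum}, the realizable elements of $A(\cN)$ are closed under
sums and differences. They include $x_1$, hence $0$, and hence all of
$K(\cN)$.

Let $f\in A(\cN)$ be realizable, and let $P(u,o)$ be a path polynomial of
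$\cN$. Pass to an extension with a path polynomial congruent to $f$, and
apply Lemma~\ref{lem:transport}(ii) to it, with the vertex $o$ and with
$h$ odd. In the resulting extension $\cN'$, the only arrow into $q_h$ is
$o\to q_h$, and its variable equals $f+\kappa$ for some
$\kappa\in K(\cN')$. Thus
\begin{equation}\label{eq:product}
P(u,q_h)=P(u,o)\,(f+\kappa).
\end{equation}

We use \eqref{eq:product} twice. First let $P(u,o)$ be a mark $c$. Then
$c\kappa\in K(\cN')$, so $cf$ is realizable. It follows that, for every
$\cN$, the realizable elements of $A(\cN)$ form a module over $K(\cN)$.

Next let $P(u,o)=x_i$. By \eqref{eq:product}, $x_i(f+\kappa)$ is
realizable. The error term $\kappa x_i$ is realizable too, by the module
property for $\cN'$, because $x_i$ is a path polynomial. Hence their
difference $x_if$ is realizable. Starting from $f=1$, we obtain all
monomials, and then all polynomials.
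\end{proof}

Let $E$ be a set of pairs of vertices of a network. We call $E$
\emph{admissible} if, for each $(u,v)\in E$, the polynomial $P(u,v)$ is a
path polynomial and $u\to v$ is not a tree arrow. We write
$P_E=(P(u,v))_{(u,v)\in E}$, viewed as a polynomial map
$\A^{Q_1\setminus\cT}\to\A^E$.

\begin{proposition}\label{prop:network}
For $F$ as in Theorem~\ref{thm:main}, there are a network and an
admissible set $E$ such that $P_E\cong F\times\id_{\A^r}$ over $\Z$ for
some $r$. If $F$ has degree at most a fixed number $d$, the network has
$O_d(n+m+\|F\|)$ vertices and can be computed, together with $E$, in time
polynomial in $n+m+\|F\|$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:product} and~\ref{lem:amalgam}, there is an extension
of $\cN_0$ in which each nonconstant monomial of $F=(F_1,\dots,F_m)$ is
congruent to a path polynomial. Each $F_i$ is congruent to a nonempty
signed sum of such monomials, or to $x_1-x_1$ if it is constant. Apply
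Lemma~\ref{lem:sum} for each $i$ and take the amalgam. If
$c=(c_1,\dots,c_r)$ are its marks, then
\[
P(\sigma_i,\tau_i)=F_i(x)+\kappa_i(c),\qquad\kappa_i\in\Z[c].
\]
Let $E$ consist of the pairs $(\sigma_i,\tau_i)$ and the marked pairs. The
marks are algebraically independent, so the marked pairs are distinct and
are not tree arrows. Thus $E$ is admissible and has $m+r$ elements. In the
coordinates $(x,c)$ on the source,
\[
P_E(x,c)=(F(x)+\kappa(c),\,c).
\]
The automorphism $(w,c)\mapsto(w-\kappa(c),c)$ of the target turns this
map into $F\times\id_{\A^r}$.

Now fix $d$. Up to renaming the variables, there are finitely many
nonconstant monomials of degree at most $d$. For each of them, choose once
and for all a realizing extension of the network $\cN_0$ on the variables
occurring in it. Adjoining the remaining sinks $b_i$ makes it an extension
of $\cN_0$ on all $n$ variables. So each monomial of $F$ contributes
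$O_d(1)$ vertices, and the tree of the first amalgam has diameter
$O_d(1)$. The bound follows from Lemma~\ref{lem:sum}, whose construction
is explicit and takes polynomial time.
\end{proof}

\section{Realization by root subgroups}\label{sec:roots}

In this section, we turn a network with $k$ vertices into a root sequence
for $\SL_{2k}$. This proves Theorems~\ref{thm:main}
and~\ref{thm:classification}, after which we give some examples.

\begin{lemma}\label{lem:roots}
Let $(Q,\cT)$ be a network with $k$ vertices, and let $E$ be admissible.
There are a sequence $S$ of positive roots of type $A_{2k-1}$, containing
no root more than twice, and an open subscheme $\Omega\subset U^-$,
defined by the invertibility of $2k-1$ matrix entries, such that
\[
\bigl(\pi_S:\pi_S^{-1}(\Omega)\to\Omega\bigr)\cong
P_E\times\id_{\A^a\times\Gm^{2k-1}}
\]
over $\Z$, for some $a\ge0$.
\end{lemma}

\begin{proof}
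Number the vertices by $1,\dots,k$ so that all arrows increase the number.
Give every arrow $\gamma:j\to i$, including those of $\cT$, a variable
$t_\gamma$. Let
\[
C=\prod_{\gamma:j\to i}(I_k+t_\gamma E_{ij}),
\]
where $j$ is nonincreasing from left to right. Expanding the product shows
that $C_{ij}$ is the sum, over the directed paths from $j$ to $i$, of the
products of the $t_\gamma$ along them. In particular $C_{jj}=1$, and
$C_{ij}=t_\gamma$ for a tree arrow $\gamma:j\to i$, by \eqref{eq:clean}.

Consider the set of matrix positions
\[
D=\{(j,j):1\le j\le k\}\sqcup\{(i,j):(j\to i)\in\cT\}
\sqcup\{(i,j):(j,i)\in E\}.
\]
Let $Z$ range over the $k\times k$ matrices vanishing on $D$, let
$X=\diag(\xi_1,\dots,\xi_k)$, and let $H_1,H_2$ range over the lower
unitriangular $k\times k$ matrices. Then
\begin{multline}\label{eq:five}
\begin{pmatrix}H_1&0\\0&I\end{pmatrix}
\begin{pmatrix}I&0\\Z&I\end{pmatrix}
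\begin{pmatrix}I&0\\0&C\end{pmatrix}
\begin{pmatrix}I&0\\X&I\end{pmatrix}
\begin{pmatrix}I&0\\0&H_2\end{pmatrix}\\
=\begin{pmatrix}H_1&0\\Z+CX&CH_2\end{pmatrix}.
\end{multline}
The third factor is by definition a product of distinct root subgroups,
with parameters $t_\gamma$. Each of the other four is the product of the
root subgroups of its free entries, taken in order of nondecreasing column
index, and the parameters are these entries. Let $S$ be the concatenation
of the five sequences, so that $\pi_S$ is given by \eqref{eq:five}. A root
occurs at most twice if it belongs to the second diagonal block, and at
most once otherwise.

On the source, replace $H_2$ by $CH_2$, and replace the free entries of
$Z$ by the entries of $Z+CX$ outside $D$. This is an automorphism over
$\Z$. It identifies $\pi_S$ with $\psi\times\id_{\A^a}$, where $a=N-|D|$
and
\[
\psi(t,\xi)=(C_{ij}\xi_j)_{(i,j)\in D}.
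\]
The first $2k-1$ components of $\psi$ are the $\xi_j$ and the
$t_\gamma\xi_j$ for tree arrows $\gamma:j\to i$. Let $\Omega$ be the locus
where the corresponding matrix entries are invertible. Its preimage is the
locus where all $\xi_j$ and all $t_\gamma$ with $\gamma\in\cT$ are
invertible. After a monomial change of coordinates on $\Omega$, the first
$2k-1$ components are these variables themselves.

Since $\cT$ is a spanning tree, there are unique Laurent monomials
$d_1,\dots,d_k$ in the variables $t_\gamma$, $\gamma\in\cT$, such that
$d_1=1$ and $d_i=t_\gamma d_j$ for every tree arrow $\gamma:j\to i$. For
any arrow $\gamma:j\to i$, set $t'_\gamma=d_i^{-1}t_\gamma d_j$. Then
$t'_\gamma=1$ on $\cT$, and the other $t'_\gamma$ can replace the
corresponding $t_\gamma$ as coordinates. The factors $d_i$ cancel at the
inner vertices of a path, so
\[
C_{ij}\xi_j=d_id_j^{-1}\xi_j\cdot P(j,i)(t').
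\]
The factor $d_id_j^{-1}\xi_j$ is a Laurent monomial in the first $2k-1$
components. Dividing by it, for each $(j,i)\in E$, is an automorphism of
$\Omega$. After this, $\psi$ becomes $P_E\times\id_{\Gm^{2k-1}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:roots} to the network of
Proposition~\ref{prop:network}, and put $\ell=2k-1$. This gives
\eqref{eq:main} and the bounds. Comparing the dimensions of source and
target in \eqref{eq:main} shows that $S$ has length $N+n-m$.
\end{proof}

To change the rank or the type, we use the following fact. In type $A$ it
holds over any field, since it only uses that the product of all negative
root subgroups, in any order, maps isomorphically onto $U^-$.

\begin{lemma}[{\cite[Lemma~4.1]{CLW2026}}]\label{lem:levi}
Let $\Psi^+\subset\Phi^+$ be the positive roots of a standard Levi
subgroup, and let $S'$ be a sequence of $|\Psi^+|$ roots in $\Psi^+$. Let
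$S$ be obtained by appending each root of $\Phi^+\setminus\Psi^+$ once.
Then $\pi_S\cong\pi_{S'}\times\id_{\A^{N-|\Psi^+|}}$, where $\pi_{S'}$ is
the multiplication map for the Levi subgroup.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Clearly (c) implies (a). Identify $U^-$ with $\A^N$ by the exponential map
and a Chevalley basis. After rescaling the parameters, the
Baker--Campbell--Hausdorff formula shows that $\pi_S$ has rational
coefficients. Thus (a) implies (b).

Assume (b), and write the rational map as $f_0=(p_1/q,\dots,p_n/q)$ with
$p_i,q\in\Z[x_1,\dots,x_n]$. Set
\[
F(x,y)=(yp_1(x),\dots,yp_n(x),yq(x)).
\]
The birational maps $(x,y)\mapsto(x,yq(x))$ and $(u,w)\mapsto(u/w,w)$ show
that $F\bir f_0\times\id_{\A^1}$. By Theorem~\ref{thm:main}, there is a
dominant sequence of some type $A_\ell$ whose multiplication map is
birationally equivalent to $f_0\times\id$. Every classical root system of
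rank greater than $\ell$ has a standard Levi subsystem of type $A_\ell$.
So Lemma~\ref{lem:levi} gives, in each of them, a sequence $S$ with
$\pi_S\bir f_0\times\id_{\A^{N-n}}$. For large $N$, this map is
birationally equivalent to $f\times\id_{\A^{N-\dim X}}$.
\end{proof}

The \emph{deck group} of a dominant sequence $S$ is the automorphism group
of the field extension $\C(\A^N)/\pi_S^*\C(U^-)$.

\begin{corollary}\label{cor:groups}
The following hold in type $A$.
\begin{enumerate}
\item[\textup{(a)}] Every finite group is the deck group of a dominant
sequence.
\item[\textup{(b)}] For finite abelian groups and for Weyl groups, the
field extension can be taken to be Galois.
\item[\textup{(c)}] There are positive roots $\beta_1,\dots,\beta_L$ such
that the closure of $U_{-\beta_1}\cdots U_{-\beta_L}$ is not stably
rational.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\mathbb L/\mathbb K$ be a finite field extension and let $t$ be a
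variable. Then $\mathbb L$ is the algebraic closure of $\mathbb K$ in
$\mathbb L(t)$, so
$\Aut(\mathbb L(t)/\mathbb K(t))=\Aut(\mathbb L/\mathbb K)$. By
Theorem~\ref{thm:main}, it therefore suffices in (a) and (b) to find
polynomial self-maps with integer coefficients having the stated
properties.

For (b), take $(x_1^{d_1},\dots,x_n^{d_n})$ in the abelian case. For a
Weyl group, take basic invariants of its reflection representation over
$\Q$ \cite{Chevalley1955} and clear denominators.

For (a), let $\Gamma\subset\mathfrak S_n$, let
$\theta=\sum_{g\in\Gamma}g(x_1x_2^2\cdots x_n^n)$, and let
$e_1,\dots,e_n$ be the elementary symmetric polynomials. Set
\[
F(x,y)=(e_1(x),\dots,e_n(x),\,y^3+\theta(x)y).
\]
Let $\phi$ be an automorphism of $\C(x,y)$ over $\C(F)$. It preserves
$\C(x)$, which is the algebraic closure of $\C(e_1,\dots,e_n)$ in
$\C(x,y)$, and acts on it by some $g\in\mathfrak S_n$. Hence $\phi(y)$ is
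a fractional linear function of $y$ over $\C(x)$, and
\[
\phi(y)^3+g(\theta)\phi(y)=y^3+\theta y.
\]
Comparing poles and then coefficients gives $\phi(y)=\zeta y$, with
$\zeta^3=1$ and $\zeta g(\theta)=\theta$. All nonzero coefficients of
$\theta$ equal $1$, so $\zeta=1$ and $g\in\Gamma$. Conversely, every
$g\in\Gamma$ fixes $F$. Thus the deck group is $\Gamma$.

For (c), Saltman \cite{Saltman1984} found a finite group $\Gamma$ with
regular representation $V$ such that $V/\Gamma$ has nonzero unramified
Brauer group, and so is not stably rational. Let the components of $F$ be
orbit sums of monomials which generate $\C[V]^\Gamma$. The image of $F$ is
$V/\Gamma$. By \eqref{eq:main}, the closure of the image of $\pi_S$ is
birational to $V/\Gamma\times\A^{a+\ell}$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:classification} shows that dominant sequences and
dominant rational self-maps of affine spaces over $\Q$ have the same
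geometric monodromy groups. We do not determine this class of groups.
\end{remark}

\section{Recognition of birational sequences}\label{sec:recognition}

In this section, we prove Theorem~\ref{thm:recognition}. Although part (a)
is a statement over $\C$, its proof uses that \eqref{eq:main} holds over
$\Z$.

\begin{proof}[Proof of Theorem~\ref{thm:recognition}\textup{(a)}]
Fix finitely many local moves. The coefficients of their maps $\varphi$
and $\varphi^{-1}$ lie in a finitely generated subring $B\subset\C$. After
inverting a nonzero element of $B$, these maps reduce modulo every maximal
ideal to mutually inverse birational maps, and the identities
$\pi_R=\pi_{R'}\circ\varphi$ persist. The residue fields of the maximal
ideals of $B$ are finite, and all but finitely many primes occur as their
characteristics. Hence there is $p_0$ such that, for every prime $p>p_0$,
the given moves preserve dominance of the multiplication map over
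$\overline{\mathbb F}_p$.

Let $p_1,\dots,p_\nu$ be distinct primes greater than $p_0$, and let $S_i$
be the sequence given by Theorem~\ref{thm:main} for $F(x)=p_ix$. By
Lemma~\ref{lem:levi}, we may extend all the $S_i$ to the same type
$A_\ell$, for any sufficiently large $\ell$. Each $S_i$ is birational over
$\C$, and it is dominant over $\overline{\mathbb F}_p$ exactly when
$p\ne p_i$. So $S_1,\dots,S_\nu$ lie in different classes. Since $\nu$ is
arbitrary, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recognition}\textup{(b)}]
Let $x$ denote the variables of $M$. The determinant has an algebraic
branching program which can be constructed in polynomial time
\cite{MV1997}. Expanding the integer entries of $M$ in binary and
subdividing arrows, we obtain in polynomial time a lower unitriangular
$k\times k$ matrix $B(x)$, with entries in $\{0,\pm1,\pm x_i\}$, such that
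$\det M=(B^{-1})_{k1}$. Let $e_1\in\Z^k$ be the first basis vector. For
$v\in\A^k$ and $y\in\A^1$, set
\[
F(x,v,y)=\bigl(x,\ B(x)v-y^2e_1,\ y+v_k\bigr).
\]
This map has degree two, and $\|F\|$ is polynomially bounded. Use
$w=Bv-y^2e_1$ as a coordinate in place of $v$. Then the last component
becomes
\[
y+(\det M)\,y^2+(B^{-1}w)_k.
\]
So $F$ is dominant, of generic degree $1$ if $\det M=0$ and of generic
degree $2$ otherwise. Theorem~\ref{thm:main} with $d=2$ gives the required
sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recognition}\textup{(c)}]
Counting the perfect matchings of a $3$-regular bipartite graph is
$\#\mathrm P$-complete \cite{DL1992}. Take such a graph with both vertex
classes labeled $1,\dots,k$, write $i\sim j$ for its edges, and let
$\mu\ge1$ be its number of perfect matchings. With one variable $c_{ij}$
for each edge, consider the cubic map
\[
F(x,c)=\Bigl(\prod_{j:1\sim j}(x_j-c_{1j}),\ \dots,\
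\prod_{j:k\sim j}(x_j-c_{kj}),\ c\Bigr).
\]
Suppose that the $c_{ij}$ are distinct. For a point over $(0,c)$ and each
$i$, there is a neighbor $j(i)$ with $x_{j(i)}=c_{i,j(i)}$, and the $j(i)$
must be distinct. So these points correspond bijectively to the perfect
matchings. At each of them, the Jacobian matrix with respect to $x$ has
exactly one nonzero entry in each row and column. Hence $F$ is dominant,
of generic degree at least $\mu$.

On the other hand, by B\'ezout's theorem on $(\mathbb P^1)^k$, the number
of isolated points in any fiber is at most the coefficient of
$h_1\cdots h_k$ in $\prod_i\sum_{j:i\sim j}h_j$, which is $\mu$. Thus
Theorem~\ref{thm:main} with $d=3$ produces, in polynomial time, a dominant
sequence of generic degree $\mu$.
\end{proof}

\begin{remark}
Suppose that birationality of root sequences had certificates checkable in
deterministic polynomial time. By Theorem~\ref{thm:recognition}(b), the
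vanishing of symbolic determinants would lie in $\mathrm{NP}$. By
Kabanets and Impagliazzo \cite{KI2004}, either
$\mathrm{NEXP}\not\subset\mathrm P/\mathrm{poly}$, or the permanent would
have no arithmetic formulas of polynomial size. So any efficiently
checkable criterion for birationality would prove one of these lower
bounds.
\end{remark}

\section{Small ranks and Levi subgroups}\label{sec:small}

In this section, we give dominant sequences which are not birational in
types $B_2$, $G_2$, $D_4$ and $A_4$, and show that there are none in type
$A_3$. Theorem~\ref{thm:types} then follows from Lemma~\ref{lem:levi}.

\begin{example}\label{ex:BGD}
In types $B_2$ and $G_2$, let $\beta$ be the long and $\alpha$ the short
simple root, and let $d=2$ and $d=3$, respectively. Put
\[
J=(\alpha),\qquad R=(\beta+\alpha,\dots,\beta+(d-1)\alpha).
\]
In type $D_4$, let $\beta$ be the central simple root, denote the others
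by $\alpha_1,\alpha_2,\alpha_3$, and put
\[
J=(\alpha_1,\alpha_2,\alpha_3),\qquad
R=(\beta+\alpha_1,\ \beta+\alpha_2,\ \beta+\alpha_3,\
\beta+\alpha_1+\alpha_2+\alpha_3).
\]
Let $S$ be the concatenation $(R,J,\beta,J)$, followed in types $G_2$ and
$D_4$ by the highest root. It has length $N=4$, $6$ and $12$,
respectively.

In the last two types, the subgroup of the highest root is central in
$U^-$ and contributes an identity factor, so we divide by it. In all three
types, the resulting group is $V\rtimes H$. Here $H$ is the commutative
group generated by the root subgroups of $J$, and $V$ is the vector group
of the roots with $\beta$-coefficient $1$. Let $s$, $t$, $s'$ be the
parameters of the blocks $J$, $\beta$, $J$, and let $h(s)\in H$ be the
product along $J$. Then
\[
h(s)\,x_{-\beta}(t)\,h(s')
=\bigl(h(s)\,x_{-\beta}(t)\,h(s)^{-1}\bigr)\,h(s+s').
\]
The bracket lies in $V$, and its coordinate at a root
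$\beta+\sum k_i\alpha_i$ is a nonzero multiple of $t\prod s_i^{k_i}$. Take
$s+s'$ as a coordinate in place of $s'$, and the coordinates of the whole
product at the roots of $R$ in place of the parameters of $R$. Up to
identity factors, $\pi_S$ becomes
\[
(t,s)\mapsto(t,ts^d),\qquad\text{respectively}\qquad
(t,s_1,s_2,s_3)\mapsto(t,ts_1s_2,ts_1s_3,ts_2s_3).
\]
Thus $S$ is dominant, of generic degree $2$ in types $B_2$ and $D_4$ and
of generic degree $3$ in type $G_2$.
\end{example}

\begin{example}\label{ex:A4}
In type $A_4$, consider the product of ten root subgroups
\begin{multline*}
g=x_{32}(t_1)\,x_{43}(t_2)\,x_{31}(t_3)\,x_{54}(t_4)\,x_{42}(t_5)\\
\cdot x_{21}(t_6)\,x_{42}(t_7)\,x_{54}(t_8)\,x_{53}(t_9)\,x_{32}(z).
\end{multline*}
Its entries are
\[
\begin{aligned}
g_{21}&=t_6,& g_{32}&=t_1+z,& g_{31}&=t_3+t_1t_6,\\
g_{43}&=t_2,& g_{42}&=t_5+t_7+t_2z,& g_{41}&=t_2t_3+t_5t_6,\\
g_{53}&=t_9,& g_{54}&=t_4+t_8,& g_{51}&=t_4t_5t_6,
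\end{aligned}
\]
and $g_{52}=t_4(t_5+t_7)+t_9z$. Put
$\Delta=g_{41}-g_{43}g_{31}+g_{43}g_{32}g_{21}$. The displayed equations
give
\[
t_5t_6=\Delta-g_{43}g_{21}z,\qquad t_5+t_7=g_{42}-g_{43}z.
\]
For general $g$, they are solvable exactly when
$\Delta-g_{43}g_{21}z\ne0$, and then they determine $t_1,\dots,t_9$ from
$z$. The equation for $g_{52}$ becomes
\[
(g_{52}-g_{53}z)(\Delta-g_{43}g_{21}z)=g_{51}(g_{42}-g_{43}z).
\]
It is quadratic in $z$, and $g_{42}$ occurs only in its constant term. So
for general $g$ it has two distinct roots, and $\Delta-g_{43}g_{21}z$
vanishes at neither. The sequence is therefore dominant of generic
degree~$2$.
\end{example}

\begin{lemma}\label{lem:A3}
Every dominant sequence of type $A_3$ is birational.
\end{lemma}

\begin{proof}
Let $\alpha_1,\alpha_2,\alpha_3$ be the simple roots in the standard
order. We have $U^-=V\rtimes(U_{-\alpha_1}\times U_{-\alpha_3})$, where
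$V\simeq\C^2\otimes\C^2$ is the lower left $2\times2$ block and its root
vectors are the $e_i\otimes e_j$. With suitable signs, $x_{-\alpha_1}(s)$
acts on the first tensor factor and $x_{-\alpha_3}(s)$ on the second, both
by
\[
e_1\mapsto e(s):=e_1+se_2,\qquad e_2\mapsto e_2.
\]

A dominant sequence contains every simple root. Suppose that it contains
$\alpha_1$ exactly $p+1$ times, $\alpha_3$ exactly $q+1$ times, and $r$
other terms, so that $p+q+r=4$. Move all factors of $\alpha_1$ and
$\alpha_3$ to the right, and use the partial sums of their parameters as
coordinates. The two total sums are determined by the product $g$. Hence
the fiber over a general $g$ is the solution set of
\begin{equation}\label{eq:A3}
M=\sum_{k=1}^rt_k\,u_k\otimes v_k
\end{equation}
in the four unknowns $t_1,\dots,t_r,s_1,\dots,s_p,s'_1,\dots,s'_q$. Here
$M$ is determined by $g$ and has rank two. Each $u_k$ is either determined
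by $g$ or equal to some $e(s_i)$, and each $v_k$ is either determined by
$g$ or equal to some $e(s'_j)$. The solution set is finite and nonempty,
so every unknown occurs. We call the $s_i$ and $s'_j$ the slopes.

Suppose first that every slope occurs in exactly one term, and that no
term contains two slopes. Replace each slope by its product with the
coefficient $t_k$ of its term. This birational change of coordinates makes
\eqref{eq:A3} linear, so the generic degree is one.

Otherwise, up to exchanging the tensor factors, the right side of
\eqref{eq:A3} has a partial sum of the form
\[
W=t\,e(s)\otimes e(s')\qquad\text{or}\qquad W=e(s)\otimes(tv+t'v').
\]
In both cases $W$ has rank at most one and displays three of the unknowns.
Since $M$ has rank two, the fourth unknown is the coefficient of one more
term, and $M=W+t''u''\otimes v''$. This term contains no slope, for
otherwise it would share a tensor factor with $W$ and $M$ would have rank
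at most one. In the second case, $v$ and $v'$ contain no slope either, as
all four unknowns are accounted for.

The equation $\det(M-t''u''\otimes v'')=0$ has degree at most one in $t''$
and a nonzero constant term. So it determines $t''$, and hence $W\ne0$. In
the first case, $W$ determines $t$, $s$ and $s'$. In the second, it
determines $s$ and leaves linear equations for $t$ and $t'$, which have
only one solution because the fiber is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
Every irreducible root system other than $A_1$, $A_2$ and $A_3$ has a
standard Levi subsystem of type $A_4$, $B_2$, $D_4$ or $G_2$. If $G$ has
such a simple factor, then Examples~\ref{ex:BGD} and~\ref{ex:A4} and
Lemma~\ref{lem:levi} give a dominant sequence which is not birational.

Conversely, Lemmas~\ref{lem:A3} and~\ref{lem:levi} show that dominant
sequences of types $A_1$, $A_2$ and $A_3$ are birational. Root subgroups
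of different simple factors commute, so $\pi_S$ is the product of the
multiplication maps of the subsequences belonging to the simple factors.
If $S$ is dominant, all these maps are dominant, and a dimension count
shows that each subsequence has the length required of a dominant
sequence. Hence all of them are birational, and so is $S$.
\end{proof}

\end{document}
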